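# A variational two-channel Bose-Hubbard model with exponential accuracy at arbitrary Feshbach coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dressed Bose-Hubbard model of Schneider and Saenz (arXiv:1303.4570) describes two atoms at a Feshbach resonance with few Bloch bands, provided the coupling energy is at most comparable to the lattice depth. Here a dressed model is constructed that has no such restriction and needs no fit. It obeys the variational principle and has no spurious levels. Below the threshold of the first discarded atomic band, its energy error is proved to fall exponentially with the number $n$ of dressed molecules per molecular band, and as $(C/M)^{2M}$ with the number $M$ of molecular bands. The bound is explicit, and its rate in $n$ is optimal among bounds valid for all lattices. A bound for the time-dependent wavefunction is also derived.

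## I. Introduction

Ultracold atoms in optical lattices are usually described by Hubbard models. Near a Feshbach resonance this description is difficult, because a zero-range interaction couples the lowest Bloch band to all higher ones. A common remedy is to collect the higher bands into dressed molecules [1,2].

Schneider and Saenz [3] showed that a truncated multi-band Bose-Hubbard (BH) model violates the variational principle, and that adding bands can increase its error. They corrected it by fitting bound-state energies and a coupling strength to the solution in a harmonic trap. The result agrees well with non-perturbative calculations for coupling energies up to about the lattice depth.

Other approaches start from the two-body problem in the full lattice. Büchler [4] solved it numerically in three dimensions, and Adlong, Levinsen and Parish [5] did so in reduced dimensions. Both extract an onsite interaction from the scattering amplitude, which does not reproduce the bound states at strong coupling. The closest work is that of Wall and Carr [6], related to that of von Stecher *et al.* [7]. They project out the lowest band and use the bound states of the remaining problem as dressed molecules. This applies at any scattering length, but the scattering states of the projected problem are dropped, and the molecules must be recomputed for each scattering length. We know of no error bound for any of these lattice Hamiltonians.

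In this work the dressed molecules are chosen differently. They are the responses of the discarded bands to a point source at $n$ fixed energies. The same molecules then serve for all resonances whose spectrum lies above a prescribed energy. We prove that the resulting BH model reproduces the exact two-atom spectrum with an exponentially small error. The number of atomic bands stays fixed and may be one.

Several tools come from other fields. Bases built from solutions on an energy mesh are the idea behind the $N$th-order muffin-tin orbitals [8], and the matrices that arise are Loewner matrices [9]. The optimal mesh and the identity (19) below are familiar from the ADI and rational Krylov methods [10–12]. What is new is the lattice model and its error analysis, including the coupling of center-of-mass and relative motion.

Section II defines the exact problem, and Sec. III isolates the discarded bands. The BH model is constructed in Sec. IV. Section V shows that it represents all low-energy states. The errors of spectrum and dynamics are bounded in Sec. VI, and Sec. VII concludes.

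## II. Feshbach resonance in an optical lattice

We set $\hbar=m=1$. Each atom has the Hamiltonian $h=-\nabla^2/2+V$, where $V$ is a lattice potential $U$ in one, two or three directions plus a harmonic confinement in the others. The function $U$ is a trigonometric polynomial with wave numbers at most $\kappa$, and $0\le 2U\le w$. For $U=V_{\rm L}\sin^2(k_0x)$ one has $\kappa=2k_0$ and $w=2V_{\rm L}$. The transverse center-of-mass (COM) motion separates and is kept in its ground state. All transverse relative excitations are included.

The resonance is specified by the energy-dependent scattering length of Ref. [3],
$$
a(E)=a_{\rm bg}\Big(1-\frac{\Delta_{\rm res}}{E_{\rm res}-E}\Big),\qquad a_{\rm bg}\Delta_{\rm res}\ge0 .
$$
Equivalently,
$$
\frac1{4\pi a(E)}=\alpha+\frac{g^2}{E_c-E},\qquad
\alpha=\frac1{4\pi a_{\rm bg}},\quad g^2=\alpha\Delta_{\rm res},\quad E_c=E_{\rm res}-\Delta_{\rm res}. \tag{1}
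$$
Setting $g=0$ and omitting the closed channel gives the Fermi-Huang pseudopotential, with unitarity at $\alpha=0$.

A state $\Psi=(\psi,b)$ consists of a symmetric open-channel function $\psi(\mathbf R,\mathbf r)$ and a closed-channel function $b(\mathbf R)$, where $\mathbf R$ and $\mathbf r$ are the COM and relative coordinates. Let $H_0=h_1+h_2$ and $H_{\rm mol}=-\nabla_{\mathbf R}^2/4+2V(\mathbf R)$. Let $\tau$ be the restriction to $\mathbf r=0$, so that $\tau^*\xi=\xi(\mathbf R)\delta(\mathbf r)$.

We use the standard construction of zero-range Hamiltonians [13,14]. For $z$ below the spectrum of $H_0$, the operator $G_z=(H_0-z)^{-1}\tau^*$ is bounded. For small $r$, the function $G_z\xi$ behaves as $\xi/(4\pi r)-\Gamma(z)\xi$, with
$$
\Gamma(z)=-\int_0^\infty\!dt\,\Big[e^{zt}\mathcal K_t(\mathbf R,\mathbf R')^2-(4\pi t)^{-3/2}\delta(\mathbf R-\mathbf R')\Big]. \tag{2}
$$
Here $\mathcal K_t$ is the kernel of $e^{-th}$.

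States of finite energy have $\psi=\phi+G_z\xi$, where $\phi$ has finite $H_0$ energy. The contact amplitude $\xi$ is the coefficient of $1/(4\pi r)$ and does not depend on $z$. The exact Hamiltonian $H$ is defined by the closed, semibounded quadratic form $q$ given by
$$
\begin{aligned}
q[\Psi]-z\|\Psi\|^2={}&\langle\phi,(H_0-z)\phi\rangle+\langle\xi,(\Gamma(z)-\alpha)\xi\rangle\\
&+\langle b,(H_{\rm mol}+E_c-z)b\rangle+2g\,{\rm Re}\langle\xi,b\rangle .
\end{aligned}\tag{3}
$$
Eliminating $b$ gives the Bethe-Peierls boundary condition with the scattering length (1).

Two consequences are needed. First, varying $\phi$ shows that every $\Psi$ in the domain of $H$ satisfies
$$
H_0\psi=(H\Psi)_{\rm open}+\tau^*\xi . \tag{4}
$$
Second, a bounded potential does not alter the boundary condition. Hence
$$
H=p^2/4+H_{\rm rel}+W, \tag{5}
$$
where $p$ is the COM momentum along the lattice and $H_{\rm rel}$ does not act on the COM. The potential $W$ equals $U(\mathbf r_1)+U(\mathbf r_2)$ in the open channel and $2U(\mathbf R)$ in the closed one. It obeys $0\le W\le w$ and changes $p$ by at most $\kappa$.

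## III. Problem of the discarded Bloch bands

Let $P$ project onto the states with both atoms in a finite set of retained bands and in the transverse ground state. Let $Q=1-P$ in the open channel. Both commute with $H_0$. The threshold $E_Q$ is the bottom of the spectrum of $H_0$ on the range of $Q$. For $z<E_Q$ define $G^Q_z=(H_0-z)^{-1}Q\tau^*$.

Write $\psi=u+\phi_Q+G_z^Q\xi$ with $u=P\psi$. Substituting $\phi=u+\phi_Q-PG_z\xi$ turns the first line of Eq. (3) into
$$
\langle u,(H_0-z)u\rangle-2{\rm Re}\langle\xi,\tau u\rangle+\langle\phi_Q,(H_0-z)\phi_Q\rangle+\langle\xi,(\Gamma_Q(z)-\alpha)\xi\rangle . \tag{6}
$$
Here $\Gamma_Q=\Gamma+\tau P(H_0-z)^{-1}\tau^*$. With $\mathcal K^{\rm low}_t$ the contribution of the retained bands to $\mathcal K_t$,
$$
\Gamma_Q(z)=-\int_0^\infty\!dt\,\Big\{e^{zt}\big[\mathcal K_t^2-(\mathcal K^{\rm low}_t)^2\big]-(4\pi t)^{-3/2}\delta(\mathbf R-\mathbf R')\Big\}. \tag{7}
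$$
This is defined for all $z<E_Q$ and contains only single-atom quantities. In a separable lattice both kernels are products of one-dimensional kernels.

Equation (6) shows why a product basis is not variational. Products of Wannier functions have $\xi=0$, so restricting $q$ to them gives no interaction at all. A model that couples them to a molecule through a delta function is therefore not a restriction of $q$. Basis states with $\xi\neq0$ are required.

## IV. Dressing of the molecular states

### A. Choice of the dressing energies

Fix a window $E_-<E_+<E_Q$ with $H\ge E_-$. Since $V\geq 0$, the lowest two-body energy in free space is an admissible $E_-$. Define
$$
\Omega=E_+-E_-,\qquad \Delta=E_Q-E_+,\qquad \gamma=1+\Omega/\Delta ,
$$
and, with $\mathsf K$ the complete elliptic integral and $\lambda'=\sqrt{1-1/\gamma}$,
$$
\varrho=\exp\Big[-\pi\,\frac{\mathsf K(\gamma^{-1/2})}{\mathsf K(\lambda')}\Big]\le\exp\Big[-\frac{\pi^2}{\ln(16\gamma)}\Big]. \tag{8}
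$$
For $n\ge2$ the dressing energies are $z_0=E_--\Omega$ and
$$
z_k=E_Q-y_k^2,\qquad y_k=\sqrt{\Omega+\Delta}\;{\rm dn}\Big(\frac{2k-1}{2n-2}\,\mathsf K(\lambda'),\lambda'\Big),\qquad k=1,\dots,n-1 . \tag{9}
$$

We use two published facts. Let $I=[\sqrt\Delta,\sqrt{\Omega+\Delta}]$, and let $Z_j$ be the minimum of $\sup_I|\varphi|/\inf_{-I}|\varphi|$ over rational functions $\varphi$ of degree at most $j$. Then
$$
\varrho^{2j}\le Z_j\le4\varrho^{2j}; \tag{10}
$$
see Sec. 3 of Ref. [12], which also gives the inequality in (8). The minimum for $j=n-1$ is attained by Zolotarev's function $\mathcal B(y)=\prod_{k\ge1}(y-y_k)/(y+y_k)$ [10]. Since $\mathcal B(-y)=1/\mathcal B(y)$, it follows that
$$
\beta:=\max_I|\mathcal B|\le2\varrho^{\,n-1}. \tag{11}
$$

### B. The Bose-Hubbard Hamiltonian

Let $\tilde w_\mu$ be the Wannier functions of the retained bands of $H_{\rm mol}$, where $\mu$ labels site and band. Let $\Theta$ project onto the discarded molecular bands. The model space $\mathcal S$ is the span, closed in the energy norm, of

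1. the atom pairs in the range of $P$,
2. the closed-channel molecules $\tilde w_\mu$,
3. the dressed molecules $|k\mu\rangle=G^Q_{z_k}\tilde w_\mu$, for $k=0,\dots,n-1$.

We define $H_{\rm BH}$ as the Hamiltonian of $q$ restricted to $\mathcal S$. To write it out, assume that the retained bands are isolated and have real, exponentially localized Wannier functions, as in a sinusoidal lattice [15].

Let $\Gamma^k_{\mu\nu}=\langle\tilde w_\mu,\Gamma_Q(z_k)\tilde w_\nu\rangle$. The resolvent identity and Eq. (6) give the overlap and energy matrices of the dressed molecules:
$$
O_{k\mu,l\nu}=\frac{\Gamma^l_{\mu\nu}-\Gamma^k_{\mu\nu}}{z_k-z_l},\qquad
A_{k\mu,l\nu}=\frac{z_k\Gamma^l_{\mu\nu}-z_l\Gamma^k_{\mu\nu}}{z_k-z_l}-\alpha\,\delta_{\mu\nu}. \tag{12}
$$
For $k=l$ these are understood as limits. Let $d_\sigma^\dagger$ create the dressed molecules after orthonormalization with $O^{-1/2}$, and put $T_{\mu\sigma}=\sum_k(O^{-1/2})_{k\mu,\sigma}$. With atomic Wannier functions $w_i$ and $I_{\mu ij}=\int\tilde w_\mu w_iw_j$,
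$$
\begin{aligned}
H_{\rm BH}={}&\sum_{ij}h_{ij}a_i^\dagger a_j+\sum_{\mu\nu}(H_{\rm mol}+E_c)_{\mu\nu}b_\mu^\dagger b_\nu+\sum_{\sigma\sigma'}(O^{-1/2}AO^{-1/2})_{\sigma\sigma'}d_\sigma^\dagger d_{\sigma'}\\
&+\sum_{\mu\sigma}T_{\mu\sigma}\Big[d_\sigma^\dagger\Big(g\,b_\mu-\frac1{\sqrt2}\sum_{ij}I_{\mu ij}a_ia_j\Big)+{\rm h.c.}\Big].
\end{aligned}\tag{13}
$$
The resonance enters only through $\alpha$, $g$ and $E_c$, and it enters linearly. No interacting problem has to be solved to obtain the parameters.

The matrix $O$ is invertible. At fixed total quasimomentum it is a finite Gram matrix, so suppose $\sum_kG^Q_{z_k}\xi_k=0$. Applying $\prod_k(H_0-z_k)$ shows that a distribution $\sum_jH_0^j\tau^*\eta_j$ lies in the range of $P$, where the $\eta_j$ are invertible linear combinations of the $\xi_k$. It is then a function supported on $\mathbf r=0$, and so it vanishes. Its highest derivative $(-\nabla_{\mathbf r}^2)^j\delta(\mathbf r)\,\eta_j$ must vanish too. By descending induction all $\eta_j$, and hence all $\xi_k$, are zero.

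The parameters decay exponentially with distance. For small complex $\theta$, conjugation with $e^{i\theta\cdot\mathbf R}$ commutes with $\tau$ and deforms $H_0$, $P$ and $G_z^Q$ analytically. It also deforms $\Gamma_Q$ analytically. Indeed, for $z<0$, $\Gamma(z)$ is a function of $p$ that is analytic in a strip, plus the bounded term $(G_z^{U=0})^*WG_z$. Thus $O$, $A$ and $O^{-1/2}$ are analytic in the quasimomentum.

## V. Representation of the low-energy states

Let $\chi$ be the spectral projector of $H$ for energies up to $E_+$, and $\Sigma$ its range. We use the energy norm
$$
\|\Psi\|_*^2=q[\Psi]-z_0\|\Psi\|^2\ge\Omega\|\Psi\|^2 .
$$
On $\Sigma$ one has $\|H-z_0\|\le2\Omega$. On the range of $Q$ one has $H_0-z_0\ge2\Omega+\Delta$.

### A. Molecular bands

Let $h_{\rm mol}=p^2/4+2U(\mathbf R)$, and suppose $h_{\rm mol}\ge\mathcal E$ on the range of $\Theta$. With $E_\kappa=\kappa^2/4$ and $s(x)=w/\max(w,2x)$, define
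$$
x_j=\prod_{i=1}^{j}s(i^2E_\kappa-\Omega-w),\qquad
\tilde x_j=\prod_{i\ge j}s(\mathcal E-w-i^2E_\kappa),\qquad
\zeta=\sum_{j\ge0}x_j\tilde x_{j+2}. \tag{14}
$$
If no molecular band is discarded, set $\zeta=0$.

**Lemma 1.** For normalized $\Psi\in\Sigma$,
$$
\|(G_{z_0}\Theta\xi,\Theta b)\|_*\le\eta:=\sqrt{2(\Omega+w)}\;\zeta . \tag{15}
$$
For a sinusoidal lattice with $M$ molecular bands per direction, $\zeta\le(C/M)^M$, where $C$ depends only on $w/E_\kappa$ and $\Omega/E_\kappa$.

*Proof.* We use a standard estimate. If $A_1\ge a_1>a_2\ge A_2$ and $A_1X-XA_2=X'$, then $X=\int_0^\infty e^{-tA_1}X'e^{tA_2}dt$. Hence $\|X\|\le\|X'\|/(a_1-a_2)$.

Let $\Pi_j$ project onto $|p|\ge j\kappa$, and let $\bar\Pi_j=1-\Pi_j$. By Eq. (5),
$$
(\Pi_jH\Pi_j)\,\Pi_j\chi-\Pi_j\chi\,H=-\Pi_jW\bar\Pi_j\,\Pi_{j-1}\chi .
$$
An off-diagonal block of $W$ has norm at most $w/2$. Also $H_{\rm rel}\ge E_--w$, so $\Pi_jH\Pi_j\ge j^2E_\kappa+E_--w$ on the range of $\Pi_j$. The estimate, together with $\|\Pi_j\chi\|\le\|\Pi_{j-1}\chi\|$, gives $\|\Pi_j\chi\|\le x_j$.

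In the same way,
$$
h_{\rm mol}\,\Theta\bar\Pi_j-\Theta\bar\Pi_j\,(\bar\Pi_jh_{\rm mol}\bar\Pi_j)=\Theta\bar\Pi_{j+1}\,\Pi_j(2U)\bar\Pi_j ,
$$
and $\bar\Pi_jh_{\rm mol}\bar\Pi_j\le j^2E_\kappa+w$. This gives $\|\Theta\bar\Pi_j\|\le\tilde x_j$.

Now let $\Theta$ act on the COM coordinate in both channels. It commutes with $H-W'$, where $W'=W-2U(\mathbf R)$. The operator $W'$ has norm at most $w$ and changes $p$ by at most $\kappa$. Inserting $1=\sum_j(\Pi_j-\Pi_{j+1})$ yields $\|\Theta\chi\|\le\zeta$ and $\|\Theta W'\chi\|\le w\zeta$. Therefore
$$
\|\Theta\Psi\|_*^2=\langle\Theta\Psi,(H-z_0)\Psi\rangle-\langle\Theta\Psi,W'\Psi\rangle+\langle\Theta\Psi,W'\Theta\Psi\rangle\le2(\Omega+w)\zeta^2 .
$$
The state $\Theta\Psi$ has contact amplitude $\Theta\xi$ and closed-channel part $\Theta b$. By Eq. (3), removing its regular part $\phi$ can only lower its energy norm. This proves (15).

Finally, $U\ge0$ allows $\mathcal E=M^2E_\kappa/4$. Put $J=\lfloor M/2\rfloor\geq 2$. For a suitable $C_1$, the $i$th factors in Eq. (14) are at most $C_1/i^2$ and, for $i<J$, $C_1/(J-i)^2$. Summing over $j$ gives
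$$
\zeta\le\frac{C_1^{J-2}}{(J-2)!^2}\Big[\sum_{j}\binom{J-2}{j}^2+\sum_{l\ge1}\frac{C_1^l}{l!^2}\Big]\le e^{2\sqrt{C_1}}\,\frac{(4C_1)^{J-2}}{(J-2)!^2}.
$$
Stirling's formula completes the proof, with $C$ enlarged to cover $M<4$. ∎

### B. Atomic bands

**Lemma 2.** For each normalized $\Psi\in\Sigma$ there is a $\Psi'\in\mathcal S$ with $\|\Psi-\Psi'\|_*\le\varepsilon\sqrt\Omega$, where
$$
\boxed{\;\varepsilon=6\varrho^{\,n-1}+10\gamma\sqrt{1+w/\Omega}\;\zeta\;} \tag{16}
$$

*Proof.* With $y=\sqrt{E_Q-E}$, put $f(E)=\tfrac12[\mathcal B(y)+1/\mathcal B(y)]$. This is even in $y$ and hence rational in $E$. It has simple poles at $z_1,\dots,z_{n-1}$ and is finite at infinity. For $E\ge E_Q$, $y$ is imaginary and $|\mathcal B|=1$, so $|f|\le1$. In the window, $|1/f|\le\min(1,2\beta)$. Define
$$
F(E)=\frac{f(E)}{E-z_0}=\sum_{k=0}^{n-1}\frac{c_k}{E-z_k},\qquad \ell_k(E)=\frac{c_k}{(E-z_k)F(E)} .
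$$
The $\ell_k$ are bounded in the window and sum to one. On $\Sigma$,
$$
\|F(H)^{-1}\|\le2\Omega\min(1,2\beta). \tag{17}
$$

Consider a bounded map $X$ from $\Sigma$ to the range of $Q$ such that
$$
H_0X-XH=Q\tau^*L \tag{18}
$$
for some linear map $L$ into contact amplitudes. Then $X=(H_0-z_k)^{-1}X(H-z_k)+G^Q_{z_k}L$ for every $k$. Multiplying by $\ell_k(H)$ from the right and summing gives
$$
X-F(H_0)\,X\,F(H)^{-1}=\sum_kG^Q_{z_k}L\,\ell_k(H). \tag{19}
$$

By Eq. (4), the map $X_0\Psi=Q\psi$ satisfies (18) with $L=\Xi$, where $\Xi\Psi=\xi$. To remove the discarded molecular bands, define
$$
Y=\sum_{j\ge0}(H_0-z_0)^{-j}\,G^Q_{z_0}\Theta\,\Xi\,(H-z_0)^j .
$$
Lemma 1 gives $\|G_{z_0}\Theta\Xi\|\le\eta/\sqrt\Omega$. The series thus converges with ratio $2\Omega/(2\Omega+\Delta)$, and
$$
\|Y\|\le\frac{2\Omega+\Delta}{\Delta}\,\frac{\eta}{\sqrt\Omega},\qquad
Y=G^Q_{z_0}\Theta\Xi+(H_0-z_0)^{-1}Y(H-z_0). \tag{20}
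$$
So $Y$ satisfies (18) with $L=\Theta\Xi$, and $X=X_0-Y$ satisfies it with $L=(1-\Theta)\Xi$. By Eq. (19), the state
$$
\Psi'=\Big(P\psi-PG_{z_0}\Theta\xi+\big[X-F(H_0)XF(H)^{-1}\big]\Psi,\ (1-\Theta)b\Big)
$$
lies in $\mathcal S$. By Eq. (20), $\Psi-\Psi'=(G_{z_0}\Theta\xi+\phi',\Theta b)$ with the regular part
$$
\phi'=(H_0-z_0)^{-1}\big[Y(H-z_0)+f(H_0)(X_0-Y)F(H)^{-1}\big]\Psi .
$$
Equations (17) and (20) give
$$
\|(H_0-z_0)^{1/2}\phi'\|\le\frac{4\Omega(\beta+\|Y\|)}{\sqrt{2\Omega+\Delta}}\le\sqrt{8\Omega}\,\beta+4\sqrt2\,\gamma\eta .
$$
Adding the contribution $\eta$ from Lemma 1 and using Eq. (11) proves the claim. ∎

## VI. Comparison of the Bose-Hubbard model with the exact solution

Assume $\varepsilon<1$ and set
$$
\delta=\frac{\Omega\,\varepsilon^2}{(1-\varepsilon)^2}. \tag{21}
$$
Neither $\varepsilon$ nor $\delta$ contains $\alpha$, $g$ or $E_c$. The resonance matters only through the condition $H\ge E_-$.

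Let $\mathcal R$ be the projector onto $\mathcal S$ that is orthogonal in the energy norm (the Ritz projector). Let $\Pi_{\mathcal S}$ be the ordinary orthogonal projector. For $\Psi$ in the domain of $H$, the definition of $\mathcal R$ gives
$$
(H_{\rm BH}-z_0)\mathcal R\Psi=\Pi_{\mathcal S}(H-z_0)\Psi . \tag{22}
$$
Lemma 2 implies, for $\Psi\in\Sigma$,
$$
\|(1-\mathcal R)\Psi\|_*\le\varepsilon\sqrt\Omega\,\|\Psi\|,\qquad\|(1-\mathcal R)\Psi\|\le\varepsilon\|\Psi\| . \tag{23}
$$
All arguments apply equally in each sector of fixed total quasimomentum.

### A. Energy spectrum

**Theorem 1.**

(a) The min-max levels obey $E_j\le E_j^{\rm BH}$. If $E_j<E_+$, then also $E_j^{\rm BH}\le E_j+\delta$.

(b) If $E<E_+$ lies in the spectrum of $H$, then $H_{\rm BH}$ has spectrum in $[E,E+\delta]$.

(c) If $E<E_+$ lies in the spectrum of $H_{\rm BH}$, then $H$ has spectrum in $[E-\delta,E]$.

Parts (b) and (c) cover band edges and repulsively bound pairs above a continuum. Part (c) excludes spurious levels.

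*Proof.* Let $\chi_E$ be the spectral projector of $H$ up to $E\le E_+$, and let $\Psi$ lie in its range. The form $q-E$ is nonpositive on $\chi_E\mathcal R\Psi$. The remaining part of $\mathcal R\Psi$ is $-(1-\chi_E)(1-\mathcal R)\Psi$, which contributes at most $\Omega\varepsilon^2\|\Psi\|^2$ by (23). Since $\|\mathcal R\Psi\|\ge(1-\varepsilon)\|\Psi\|$,
$$
q[\mathcal R\Psi]\le(E+\delta)\|\mathcal R\Psi\|^2 . \tag{24}
$$
The min-max principle now gives (a).

For the rest we use a standard gap criterion. Suppose the form domain of a Hamiltonian $\mathcal H$ is a sum $\mathcal X+\mathcal Y$, with mean energy at most $e_1$ on $\mathcal X$ and at least $e_2$ on $\mathcal Y$. Then $\mathcal H$ has no spectrum in $(e_1,e_2)$. Indeed, for $e$ in that interval there is a $c>0$ such that
$$
{\rm Re}\langle y-x,(\mathcal H-e)(x+y)\rangle\ge c(\|x\|^2+\|y\|^2)\ge c\,\|y-x\|\,\|x+y\|
$$
for all $x\in\mathcal X$ and $y\in\mathcal Y$ whose sum is in the domain of $\mathcal H$.

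(c) Suppose $H$ has a gap $(e_1,e_2)\supset[E-\delta,E]$. Take $\mathcal X=\mathcal R\,{\rm Ran}\,\chi_{e_1}$ and $\mathcal Y=\mathcal S\cap\ker\chi_{e_1}$. By (23), $\chi_{e_1}\mathcal R$ is invertible on ${\rm Ran}\,\chi_{e_1}$, so $\mathcal S=\mathcal X+\mathcal Y$. By (24) and the criterion, $H_{\rm BH}$ has no spectrum in $(e_1+\delta,e_2)$. This interval contains $E$, a contradiction.

(b) Suppose $H_{\rm BH}$ has no spectrum in $(E-2c,E+\delta+2c)$, with $c>0$ and $E+c\le E_+$. Let $\mathcal X$ be its spectral subspace below this gap, and let $\chi'=\chi_{E+c}$. For $x\in\mathcal X$,
$$
(E+c-z_0)\|(1-\chi')x\|^2\le\|x\|_*^2\le(E-2c-z_0)\|x\|^2 .
$$
So $\chi'$ is bounded below on $\mathcal X$, and $\chi'\mathcal X$ is closed.

Let $\Psi\in{\rm Ran}\,\chi'$ be orthogonal to $\chi'\mathcal X$, and hence to $\mathcal X$. Put $\Phi=(H-z_0)^{-1}\Psi$. By (22), $\mathcal R\Phi$ is orthogonal to $\mathcal X$, so its mean energy is at least $E+\delta+2c$. This contradicts (24) unless $\mathcal R\Phi=0$, and then $\Psi=0$ by (23). Hence $\chi'\mathcal X={\rm Ran}\,\chi'$.

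The form domain of $H$ is therefore $\mathcal X+\mathcal Y$, with $\mathcal Y$ its part in $\ker\chi'$. The criterion excludes $E$ from the spectrum of $H$, a contradiction. ∎

For example, a window as wide as the remaining gap has $\gamma=2$ and $\varrho=e^{-\pi}$. Each further dressed molecule then reduces the bound by a factor of about $e^{2\pi}\approx535$, as long as $\zeta$ is negligible. For $n=4$ it is below $3\times10^{-7}\,\Omega$, even at unitarity. In general, $n=O[\ln(16\gamma)\ln(\Omega/\delta)]$ suffices for the first term of Eq. (16).

### B. Time-dependent manipulations

Let $V_{\rm pert}(t)$ be a bounded, continuous, self-adjoint perturbation, such as a sweep of $E_{\rm res}$ or a tilt of finite extent. In the BH model it is represented by $\Pi_{\mathcal S}V_{\rm pert}\Pi_{\mathcal S}$. Take a normalized $\Psi(0)\in\Sigma$ and set $\Psi_{\rm BH}(0)=\Pi_{\mathcal S}\Psi(0)$. Let $\Psi_\chi(t)$ evolve from $\Psi(0)$ under $\chi(H+V_{\rm pert})\chi$, and let
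$$
\mathcal L(t)=\int_0^t\|(1-\chi)V_{\rm pert}\Psi_\chi\|\,dt'
$$
measure how strongly the drive couples out of the window.

**Theorem 2.**
$$
\|\Psi(t)-\Psi_{\rm BH}(t)\|\le2\varepsilon\Big(1+\Omega t+\int_0^t\|V_{\rm pert}\|\,dt'\Big)+2\mathcal L(t). \tag{25}
$$
Without a drive the error is at most $2\varepsilon(1+\Omega t)$, so the model is accurate for times exponentially long in $n$ once $M$ is large enough.

*Proof.* Measure energies from $z_0$, which changes only a common phase. Duhamel's formula gives $\|\Psi-\Psi_\chi\|\le\mathcal L$. By (22), the state $\mathcal R\Psi_\chi$ solves the BH Schrödinger equation up to the residual
$$
\Pi_{\mathcal S}\Big[V_{\rm pert}(1-\mathcal R)-(1-\mathcal R)(H-z_0+\chi V_{\rm pert})-(1-\chi)V_{\rm pert}\Big]\Psi_\chi .
$$
By (23), its norm is at most $2\varepsilon(\Omega+\|V_{\rm pert}\|)+\dot{\mathcal L}$. The differences $\Psi_{\rm BH}(0)-\mathcal R\Psi(0)$ and $\Psi_\chi(t)-\mathcal R\Psi_\chi(t)$ each have norm at most $\varepsilon$. A second application of Duhamel's formula gives (25). ∎

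### C. Optimality of the rate

Theorem 1 includes the case of free space at zero total momentum, with $P=0$, $g=0$ and $E_Q=0$. The exact dimer energy is then $-1/a^2$. The model (13) becomes an $n\times n$ matrix $H_*-a^{-1}vv^\dagger$, and its error is $O(\varrho^{2n})$. No other model of this form has a better rate.

**Theorem 3.** For each $n$, let $H_*$ be any Hermitian $n\times n$ matrix and $v$ any vector. Suppose the lowest eigenvalue of $H_*-a^{-1}vv^\dagger$ is within $\delta_n$ of $-1/a^2$ for all $1/a\in I$. Then $\liminf_n\delta_n^{1/n}\ge\varrho^2$.

*Proof.* It suffices to consider a subsequence with $\delta_n\to0$. Fix a closed interval $I'$ in the interior of $I$. For large $n$, continuity provides for each $x\in I'$ a value $y=1/a\in I$ at which the lowest eigenvalue is $-x^2$. Then $|y-x|/(y+x)\le\delta_n/(4\Delta)$.

The characteristic equation reads $D(x^2)=yN(x^2)$, with polynomials of degrees $n$ and at most $n-1$. The rational function
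$$
\varphi(x)=\frac{D(x^2)-xN(x^2)}{D(x^2)+xN(x^2)}
$$
has degree at most $2n$ and obeys $\varphi(-x)=1/\varphi(x)$. Apart from the finitely many zeros of $D$, it equals $(y-x)/(y+x)$ on $I'$. Hence $Z_{2n}(I')\le(\delta_n/4\Delta)^2$. The lower bound in (10), applied to $I'$, gives $\delta_n\ge4\Delta\,\varrho(I')^{2n}$. Letting $I'$ increase to $I$ proves the claim. ∎

### D. Range of validity

The two-channel model without background scattering, used in Refs. [4–6], is also covered. Its form is Eq. (3) with $\alpha=g=0$ and $E_c=E_{\rm res}$, restricted to $\xi=-g_0b$ for a fixed coupling $g_0$. The state $\Psi'$ of Lemma 2 obeys this constraint whenever $\Psi$ does. Theorems 1 and 2 therefore hold with $\mathcal S$ restricted accordingly.

A small positive $a_{\rm bg}$, as in the examples of Ref. [3], supports a dimer with binding energy of about $1/a_{\rm bg}^2$, and $E_-$ must lie below it. This costs only a logarithm in $n$. However, $\zeta$ becomes small only for $M\gtrsim1/(k_0a_{\rm bg})$, because COM excitations of this dimer do cross the window. One may instead compare with the problem that has all atomic bands but only $M$ molecular ones, that is, $q$ restricted to $\Theta\xi=\Theta b=0$. Equation (4) still holds there and $Y=0$, so Theorems 1 and 2 hold with $\zeta=0$ for every $M$.

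The results concern two atoms with zero-range interaction, as does the model of Ref. [3]. They assume that the integrals (7) are evaluated exactly and that couplings at all distances are kept. We have not bounded the decay length of these couplings uniformly in $n$, nor the leakage $\mathcal L$ for particular drives.

## VII. Conclusion

Two atoms at a Feshbach resonance of any width, in a lattice of any depth, are described by the Bose-Hubbard Hamiltonian (13), whose parameters follow from single-atom quantities. The model restores the variational principle. It reproduces the spectrum in a chosen window below the first discarded band within the explicit error (21), which is of order $\varrho^{2n}+(C/M)^{2M}$. This removes both the fit and the restriction on the coupling energy in Ref. [3]. It also accounts, with a controlled error, for the higher-band continuum omitted in Ref. [6]. Whether similar bounds hold when three or more atoms share a site remains open.

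## References

[1] D. B. M. Dickerscheid, U. Al Khawaja, D. van Oosten, and H. T. C. Stoof, Phys. Rev. A **71**, 043604 (2005).

[2] L.-M. Duan, Phys. Rev. Lett. **95**, 243202 (2005).

[3] P.-I. Schneider and A. Saenz, arXiv:1303.4570.

[4] H. P. Büchler, Phys. Rev. Lett. **104**, 090402 (2010); **108**, 069903 (2012).

[5] H. S. Adlong, J. Levinsen, and M. M. Parish, arXiv:2409.12908.

[6] M. L. Wall and L. D. Carr, arXiv:1109.1510 and arXiv:1212.3002.

[7] J. von Stecher, V. Gurarie, L. Radzihovsky, and A. M. Rey, Phys. Rev. Lett. **106**, 235301 (2011).

[8] O. K. Andersen and T. Saha-Dasgupta, Phys. Rev. B **62**, R16219 (2000).

[9] A. J. Mayo and A. C. Antoulas, Linear Algebra Appl. **425**, 634 (2007).

[10] E. Wachspress, *The ADI Model Problem* (Springer, 2013).

[11] V. Druskin, L. Knizhnerman, and M. Zaslavsky, SIAM J. Sci. Comput. **31**, 3760 (2009).

[12] B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. **38**, 1227 (2017), arXiv:1609.09494. The lower bound in Eq. (10) is due to Gonchar.

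[13] A. Teta, Publ. Res. Inst. Math. Sci. **26**, 803 (1990).

[14] A. Posilicano, J. Funct. Anal. **183**, 109 (2001).

[15] W. Kohn, Phys. Rev. **115**, 809 (1959).
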